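# Competing perceptrons: A proof of quasi-random play in the game of matching pennies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two deterministic perceptrons with memory $N$, trained against each other in the game of matching pennies, have been observed to generate nearly random signals. A quantitative form of this observation is proved for every initial condition. Any $k$ time lags within a distance $N$ of one another carry a total squared correlation of order at most $\ln k$, however large $N$ is and however long the lags are. Exceptional lags do occur: explicit orbits keep a correlation of $1/2$ for nearly $N^2$ rounds.

## I. Introduction

A learning machine whose output affects the signal it is trying to predict tends to destroy the regularities it finds. Competitive games provide the simplest setting for this effect. In matching pennies the optimal strategy is a fair coin, so the game tests how closely deterministic learning can imitate chance.

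Samengo and Zanette [1] proposed such a test with two perceptrons, each fed with the last $N$ moves of the other. Their simulations, mainly for $N=10$, gave an autoinformation close to that of a random series, apart from peaks at small even lags and bursts near multiples of $N$. They explained the peaks by an approximate calculation with random inputs, estimated a learning time of order $N^3$, and concluded that the correlations fade as $N$ grows.

The closest exact results concern a single perceptron that learns the opposite of its own output [2–4]. Metzler, Kinzel, Ein-Dor and Kanter [3] noted that its weights are accumulated autocorrelations, so that bounded weights suppress the first $N$ of them. For longer lags they relied on simulations. The same link between bounded weights and time averages underlies the herding algorithm [5]. With two players this argument is insufficient, because each weight accumulates the *sum* of an autocorrelation and a cross-correlation, and large terms may cancel. The analytical treatment of competing perceptrons in [6] uses independent random inputs, and thus removes the feedback. We know of no rigorous bound on the correlations in the model of [1].

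In this paper we obtain such a bound, with no assumption of randomness or mixing. We show that the cancellations are limited by the positivity of the power spectrum. As a consequence, in any window of $N$ lags:

- the number of lags whose long-run correlation exceeds a given threshold is bounded independently of $N$;
- the total autoinformation is $O(\ln N)$.

This includes the windows beyond the memory of the players, where the bursts appear. The correlation bound already holds after about $N^{3/2}$ rounds.

The next section specifies the model. Section III derives the exact relations that learning imposes on the correlations, and Sect. IV contains the main theorem and its consequences. In Sect. V we show that the theorem cannot be replaced by the statement that every correlation is small. We close with a discussion of what remains open.

## II. The game and the players

In round $t=0,1,\dots$, players I and II choose $x_t,y_t\in\{\pm1\}$. Player I loses if $x_t=y_t$, and player II loses otherwise. Let
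$$X_t=(x_{t-1},\dots,x_{t-N}),\qquad Y_t=(y_{t-1},\dots,y_{t-N}).$$
We measure the weight vectors $u_t,v_t\in\mathbb R^N$ in units of the learning step, which is $1/(N+1)$ in [1]. The moves are
$$x_t=\operatorname{sign}(u_t\cdot Y_t),\qquad y_t=\operatorname{sign}(v_t\cdot X_t),\tag{1}$$
with $\operatorname{sign}0=1$. Only the loser learns. Put $p_t=(x_t+y_t)/2$ and $q_t=(x_t-y_t)/2$, of which exactly one is nonzero. The learning rule of [1] is then
$$u_{t+1}=u_t-p_tY_t,\qquad v_{t+1}=v_t+q_tX_t.\tag{2}$$

The initial data $u_0,v_0,X_0,Y_0$ are arbitrary, and we write $U^2=|u_0|^2+|v_0|^2$. The initial conditions simulated in [1] have $U=O(N^{3/2})$.

For $a,b\in\{x,y\}$, the correlation measured over the first $T$ rounds is
$$C_{ab}(\tau)=\frac1T\sum_{0\le t,\;t-\tau<T}a_t\,b_{t-\tau}.\tag{3}$$
Note that $C_{ab}(-\tau)=C_{ba}(\tau)$. A bar denotes the limit $T\to\infty$, whose existence is shown below. Finite-time effects are governed by
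$$\delta=\frac{4U+2\sqrt{NT}+2N^{3/2}}{T}.\tag{4}$$
All constants implied by $O(\cdot)$ are absolute.

## III. The system as a mapping: balance relations

When $p_t\ne0$ we have $p_t=x_t$, and when $q_t\neq0$ we have $q_t=-y_t$. By (1), the increment in (2) therefore has a nonpositive scalar product with the weight vector it modifies. Its squared length is $N$, so that
$$|u_T|^2+|v_T|^2\le U^2+NT.\tag{5}$$

Summing (2) over time gives, for $1\le j\le N$,
$$\begin{aligned}C_{xy}(j)+C_{yy}(j)&=\frac2T\Big[(u_0-u_T)_j-\sum_{0\le t<\min(j,T)}p_ty_{t-j}\Big],\\ C_{xx}(j)-C_{yx}(j)&=\frac2T\Big[(v_T-v_0)_j-\sum_{0\le t<\min(j,T)}q_tx_{t-j}\Big].\end{aligned}\tag{6}$$
Let $d_j$ be the sum of the two left-hand sides. The two boundary sums together have modulus at most $j$. With (5), the Euclidean norm of $d=(d_1,\dots,d_N)$ satisfies
$$|d|\le\frac2T\Big[\sqrt2\,U+\sqrt{2(U^2+NT)}+N^{3/2}\Big]\le\sqrt2\,\delta.\tag{7}$$

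For the long run we use the perceptron cycling theorem [7]. It states that a sequence $w_{t+1}=w_t+f_t$ in $\mathbb R^N$ is bounded if the $f_t$ belong to a finite set and $w_t\cdot f_t\le0$ for all $t$. This applies to both players, and confirms the boundedness argued in [1].

Since the weights move on a lattice, each orbit visits finitely many states and is eventually periodic. All long-run averages thus exist, and (6) yields the *balance relations*
$$\bar C_{xy}(j)=-\bar C_{yy}(j),\qquad \bar C_{yx}(j)=\bar C_{xx}(j)\qquad(1\le j\le N).\tag{8}$$
These are $2N$ equations for $4N$ correlations. Unlike their one-player counterpart [3], they do not set any correlation to zero.

## IV. Statistical analysis of the game dynamics

Our main result is the following.

**Theorem 1.** *Let $S$ be a set of $k$ integer lags with $\max S-\min S\le N$, and put $\Lambda=3+\ln k$. For every initial condition, every $T\geq1$ and all $a,b\in\{x,y\}$,*
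$$\Big[\sum_{\tau\in S}C_{ab}(\tau)^2\Big]^{1/2}\le7\sqrt\Lambda+11\Lambda\delta.\tag{9}$$
*In particular, $\sum_{\tau\in S}\bar C_{ab}(\tau)^2\le49\,(3+\ln k)$.*

The $k$th largest value of $\bar C_{ab}^{\,2}$ in a window of $N+1$ lags is thus at most $49(3+\ln k)/k$. Equivalently, only $O(\epsilon^{-2}\ln(2/\epsilon))$ of these lags can have $|\bar C_{ab}|\ge\epsilon$. If $U=O(N^{3/2})$, the last term in (9) is $O(\sqrt\Lambda)$ once $T\ge N^{3/2}\sqrt{1+\ln N}$.

*Proof.* We first dominate all windows of lags by a single spectrum. Let $n=N+1$ and $\kappa_j=\max(1-|j|/n,0)$. For the purpose of computing (3), set the outputs to zero outside $0\le t<T$. Define
$$A_t(\theta)=\sum_{l=0}^Na_{t-l}e^{-il\theta},$$
and define $B_t$ in the same way from $b$. For any integer $M$, expanding the product shows that
$$f^M_{ab}(\theta):=\sum_j\kappa_jC_{ab}(M+j)e^{ij\theta}=\frac1{nT}\sum_tA_{t+M}(\theta)\overline{B_t(\theta)}.\tag{10}$$
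Write $f_{ab}=f^0_{ab}$ and $g=(f_{xx}+f_{yy})/2$. Then $f_{aa}\ge0$, and the Cauchy–Schwarz inequality gives
$$|f^M_{ab}|^2\le f_{aa}f_{bb}.\tag{11}$$
Hence $|f^M_{ab}|\le2g$ for every $M$, and $|f_{xy}|\le g$.

Next we bring in the learning rule. Consider the polynomial
$$G(z)=1+\sum_{j=1}^N\kappa_j\,[C_{xx}(j)+C_{yy}(j)]\,z^j.$$
On the circle $z=e^{i\theta}$ we have $\operatorname{Re}G=g$. By the definition of $d_j$,
$$\operatorname{Im}f_{xy}=\sum_{j=1}^N\kappa_j[C_{xy}(j)-C_{yx}(j)]\sin j\theta=-\operatorname{Im}G+E,$$
where $E=\sum_{j=1}^N\kappa_jd_j\sin j\theta$. Denote by $\langle\cdot\rangle$ the average over $\theta$, and by $\|\cdot\|_\nu$ the corresponding $L^\nu$ norm. From (7) and $|f_{xy}|\le g$ we obtain
$$|\operatorname{Im}G|\le\operatorname{Re}G+|E|,\qquad\|E\|_2\le\delta.\tag{12}$$
Up to the error $E$, learning therefore confines $G$ to the sector $|\arg G|\le\pi/4$.

To exploit this we adapt the classical Kolmogorov–Smirnov argument for conjugate functions [8], which consists in averaging a power of $G$. Fix $1<\nu<2$ and let $c=\cos(\pi\nu/4)$. On the circle write $G=|G|e^{i\phi}$, with $|\phi|\le\pi/2$.

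- If $|\phi|\le\pi/4$, then $\cos\nu\phi\ge c$.
- If $|\phi|=\pi/4+s$ with $s>0$, then $\cos\nu\phi\ge c-2s$. Moreover, (12) gives $|E|\ge\sqrt2\,|G|\sin s\ge4s|G|/\pi$.

In both cases
$$\operatorname{Re}G^\nu\ge c|G|^\nu-\frac\pi2|G|^{\nu-1}|E|.$$
The harmonic function $\operatorname{Re}G$ is nonnegative on the circle and equals 1 at the origin, so it is positive in the open disk. The principal power $G^\nu$ is thus analytic there and continuous up to the boundary, whence $\langle\operatorname{Re}G^\nu\rangle=1$. Hölder's inequality now yields
$$1\ge\|G\|_\nu^{\nu-1}\big(c\|G\|_\nu-\pi\delta/2\big),$$
and consequently
$$\|G\|_\nu\le c^{-1/\nu}+\frac{\pi\delta}{2c}.\tag{13}$$

Finally we return to the lags. Choose $M$ such that $|\tau-M|\le n/2$ for all $\tau\in S$, so that $\kappa_{\tau-M}\ge1/2$. By the Hausdorff–Young inequality [8], the $\ell^{\nu/(\nu-1)}$ norm of the coefficients of $f^M_{ab}$ is at most $\|f^M_{ab}\|_\nu\le2\|G\|_\nu$. Applying Hölder's inequality on $S$,
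$$\Big[\sum_{\tau\in S}C_{ab}(\tau)^2\Big]^{1/2}\le4\,k^{1/\nu-1/2}\,\|G\|_\nu.\tag{14}$$

Take $\nu=2-2/\Lambda$. Then $c=\sin(\pi/2\Lambda)\ge1/\Lambda$ and $1/\nu-1/2=1/[2(\Lambda-1)]$, so that $k^{1/\nu-1/2}\le\sqrt e$. Using $\ln\Lambda\le2+\Lambda/20$ and $\Lambda\ge3$, we also find
$$k^{1/\nu-1/2}c^{-1/\nu}\le\sqrt\Lambda\,\exp\frac{\Lambda-3+\ln\Lambda}{2(\Lambda-1)}\le e^{0.54}\sqrt\Lambda.$$
Since $4e^{0.54}<7$ and $2\pi\sqrt e<11$, Eqs. (13) and (14) give (9). ∎

In the rest of this section we let $T\to\infty$, so that $E=0$ and $\operatorname{Re}G^2\ge0$.

For a complete window the constants can be much improved. The function
$$F(z)=\sqrt{\frac{1+z}{1-z}}=\sum_jF_jz^j,\qquad F_{2j}=F_{2j+1}=4^{-j}\binom{2j}{j},$$
maps the disk conformally onto the sector, and $F(0)=G(0)=1$. Thus $G=F\circ\omega$ with $\omega$ analytic and $|\omega(z)|\le|z|$. Rogosinski's theorem [9] states that in this situation the Taylor coefficients obey $\sum_{j=1}^N|G_j|^2\le\sum_{j=1}^N|F_j|^2$. Since $F_{2j}^2\le1/(\pi j)$, the right-hand side is at most $1.2+(2/\pi)\ln N$ for $N\ge2$.

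Let $D=(f_{xx}-f_{yy})/2$, which has zero mean. By (8), $\operatorname{Re}f_{xy}=\bar C_{xy}(0)+D$, so that (11) becomes
$$[\bar C_{xy}(0)+D]^2+D^2\le\operatorname{Re}G^2.$$
Averaging gives $2\langle D^2\rangle\le1$. We also have $\langle f_{xx}^2+f_{yy}^2\rangle=2+\sum_{j\ge1}G_j^2+2\langle D^2\rangle$. Parseval's identity and (11) then give, for $N\ge2$ and every $M$,
$$\sum_j\kappa_j^2\big[\bar C_{xx}(M+j)^2+\bar C_{yy}(M+j)^2\big]\le4.2+\frac2\pi\ln N.\tag{15}$$

We now turn to the measure of randomness used in [1]. The autoinformation $I(\tau)$ is the mutual information between $a_t$ and $a_{t+\tau}$, computed from long-run frequencies. We also treat spectral lines and joint distributions at several times. The passage from pair correlations to these other properties follows the theory of quasi-random sets of Chung and Graham [10].

**Corollary 2.** *For every initial condition and either player $a$, the following hold in the long run.*

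*(i) For every $\theta$, the time average of $a_te^{i\theta t}$ has modulus at most $2(N+1)^{-1/4}$. The case $\theta=0$ bounds the bias between heads and tails.*

*(ii) For $S$ as in Theorem 1, $\sum_{\tau\in S}I(\tau)=O(1+\ln k)$.*

*(iii) Let $\tau_1,\dots,\tau_k$ be drawn independently and uniformly from $\{0,\dots,N\}$. The expected entropy of $(a_{t-\tau_1},\dots,a_{t-\tau_k})$, in bits, is*
$$k-O\!\left(\frac{k}{\sqrt n}+\frac{2^k\ln n}{n}\right).$$

By (iii), up to $(1-\epsilon)\log_2N$ moves taken at random positions in the memory are asymptotically distributed as independent fair coins.

*Proof.* (i) The polynomial $G^2$ has degree at most $2N$, constant term 1 and nonnegative real part on the circle. Its other coefficients therefore have modulus at most 2, and $|G|^2<4n$. If $\mu_\theta$ is the average in question, that of $A_te^{i\theta t}$ is $n\mu_\theta$. By (10), $n|\mu_\theta|^2\le f_{aa}\le2|G|\le4\sqrt n$.

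(ii) A relative entropy in bits is at most the corresponding $\chi^2$ divergence divided by $\ln2$. With $\mu=\mu_0$, this reads
$$I(\tau)\ln2\le\frac{[\bar C_{aa}(\tau)-\mu^2]^2}{(1-\mu^2)^2}.$$
For $n\ge64$, part (i) bounds the right-hand side by $8[\bar C_{aa}(\tau)^2+16/n]$. Summing over $S$ and using $k\le n$ proves the claim. For $n<64$ it follows from $I\le1$.

(iii) For given lags, let $\chi^2$ be the divergence of the joint distribution from the uniform one. Then $1+\chi^2$ is the average of $\prod_i(1+a_{t-\tau_i}a_{t'-\tau_i})$ over two independent times $t,t'$ on the cycle. Its expectation over the lags is the average of $(1+\Omega)^k$, where
$$\Omega=\frac1n\sum_{l=0}^Na_{t-l}a_{t'-l}.$$
Since $|\Omega|\le1$, we have $(1+\Omega)^k\le1+k\Omega+2^k\Omega^2$. The average of $\Omega$ is $\mu^2\le4/\sqrt n$. The average of $\Omega^2$ is $n^{-2}\sum_{l,l'}\bar C_{aa}(l-l')^2$, which is $O(n^{-1}\ln n)$ by Theorem 1. ∎

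No argument based on (8) alone can improve the logarithm in Theorem 1. To see this, take a stationary centered Gaussian pair with spectral densities
$$f_{xx}=f_{yy}=\operatorname{Re}F,\qquad f_{xy}=-i\operatorname{Im}F.$$
It exists because $F$ is integrable on the circle and $|\operatorname{Im}F|\le\operatorname{Re}F$, and it is ergodic because its spectrum is absolutely continuous. Its variances are 1, and for $j\ge1$ its covariances are $C_{xx}=C_{yy}=C_{yx}=-C_{xy}=F_j/2$.

Taking signs replaces each covariance $C$ by $(2/\pi)\arcsin C$ [11], which is an odd function of $C$. Almost every resulting pair of $\pm1$ sequences thus satisfies (8) at all positive lags. Since $F_j^2\sim2/(\pi j)$, it has
$$\sum_{j=1}^k\bar C_{xx}(j)^2\ge\big[2/\pi^3+o(1)\big]\ln k.$$

## V. Exceptional lags

Theorem 1 leaves room for a few strongly correlated lags. We now show that the perceptrons themselves can sustain such lags, well past the time at which $\delta$ becomes negligible.

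**Theorem 3.** *Let $r\equiv1\pmod 8$ be a sufficiently large prime, and let $N=4r+3$. There are initial inputs, and an open set of initial weights with $U=O(N\ln N)$, such that for all $T\le N^2/\ln^3N$*
$$C_{xx}\Big(\frac{N+1}4\Big)=\frac12+O(N/T),\qquad C_{yy}\Big(\frac{N+1}4\Big)=-\frac12+O(N/T).$$

The idea is to interleave many shifted copies of a short pattern that satisfies (8) for $N=3$. The shifts come from the classical affine relative difference sets [12], which also underlie the almost perfect sequences of [13].

*Proof.* **The pattern.** Call a function $f$ on $\mathbb Z_8$ *odd* if $f(\gamma+4)=-f(\gamma)$. Define four odd functions by their values at $\gamma=0,1,2,3$:
$$\hat x=(1,1,1,1),\quad\hat y=(-1,1,1,-1),\quad\hat p=(0,1,1,0),\quad\hat q=(1,0,0,1).$$
Thus $\hat p=(\hat x+\hat y)/2$ and $\hat q=(\hat x-\hat y)/2$. Let $R_{fh}(i)=\sum_{\gamma=0}^3f(\gamma)h(\gamma-i)$. For $i=0,1,2,3$ one finds
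$$R_{\hat x\hat x}=(4,2,0,-2),\qquad R_{\hat y\hat y}=(4,-2,0,2).$$
Moreover, $R_{\hat p\hat y}(i)=R_{\hat q\hat x}(i)=0$ for $i=1,2,3$.

Put $m=r+1$ and $L=4m=N+1$. Let $\alpha$ generate $\mathbb F_{r^2}^*$, so that $\beta=\alpha^m$ generates $\mathbb F_r^*$. Take a nonzero linear form $\ell:\mathbb F_{r^2}\to\mathbb F_r$ with $\ell(1)=0$, and set $s_t=\ell(\alpha^t)$.

We have $s_t=0$ exactly when $m\mid t$, and we call these rounds *gaps*. For the other rounds, let $\gamma_t$ be the logarithm of $s_t$ to base $\beta$, taken modulo 8. Then $\gamma_{t+m}=\gamma_t+1$. Write $f[t]=f(\gamma_t)$, with $f[t]=0$ at gaps.

**Complete sums.** For odd $f$ and $h$, the product $f[t]h[t-j]$ has period $L$. Its sum over a period is
$$\sum_tf[t]h[t-j]=\begin{cases}rR_{fh}(j/m),&m\mid j,\\0,&m\nmid j.\end{cases}\tag{16}$$
In the first case, each of the $r$ nonzero classes modulo $m$ contributes $R_{fh}(j/m)$. In the second, the forms $\ell(z)$ and $\ell(\alpha^{-j}z)$ are linearly independent. The sum over all $z=\alpha^t$ then factorizes into two vanishing sums.

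**Incomplete sums.** Let $\Delta=\sqrt r\ln r$, and let $f,h$ be bounded by 1. Over any interval of length at most $L$, the sums of the following terms are $O(\Delta)$:

- (a) $f[t]$, when $f$ has zero mean;
- (b) $f[t]h[t-j]$, when $f,h$ are odd and $m\nmid j$;
- (c) $f[t]h[j-t]$, when $f,h$ are odd and $j$ is arbitrary.

To prove this, let $\chi$ be the character of $\mathbb F_r^*$ with $\chi(\beta)=e^{2\pi i/8}$, and extend all its powers by zero at 0. Expand $f[t]$ and $h[t]$ in powers of $\chi(s_t)$. Only nontrivial powers occur, and only odd ones for odd functions. Since $z+z^r\in\mathbb F_r$, we have $s_{-t}=-\beta^{-t}s_t$. All the terms thus reduce to
$$\zeta^t\chi^a(s_t)\qquad\text{or}\qquad\zeta^t\chi^a(s_t)\chi^b(s_{t-j})\quad(m\nmid j),$$
with $\zeta^8=1$ and $\chi^b$ nontrivial. A single trivial factor $\chi^a$ arises only in (c) with $m\mid j$. There $\zeta\neq1$, and the sum is geometric apart from $O(1)$ missing terms, hence $O(1)$.

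In the remaining cases the terms have period $8m$. Expanding the indicator of the interval in a Fourier series on $\mathbb Z_{8m}$ costs a factor $O(\ln r)$. It leaves complete sums, equal to $8/(r-1)$ times sums over $z=\alpha^t\in\mathbb F_{r^2}^*$ twisted by a multiplicative character $\psi(z)$.

Only $z=c(\alpha-w)$ with $c\in\mathbb F_r^*$ and $w\in\mathbb F_r$ contribute, and the sum over $c$ gives $0$ or $r-1$. Up to a factor of modulus one, there remains
$$\sum_w\psi(\alpha-w)\qquad\text{or}\qquad\sum_w\psi(\alpha-w)\chi^b(w_0-w)$$
for some $w_0\in\mathbb F_r$. In the first case $\psi$ is nontrivial, since otherwise the sum over $c$ vanishes.

Weil's bound [14] states that $|\sum_w\Psi(Z-w)|\le(\deg P-1)\sqrt r$ for every nonprincipal character $\Psi$ modulo a polynomial $P\in\mathbb F_r[Z]$. We apply it to the minimal polynomial of $\alpha$, multiplied by $Z-w_0$ in the second case. This proves (a)–(c).

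**Reference weights.** Let $\hat X_t$ and $\hat Y_t$ be the input windows formed from $\hat x[\cdot]$ and $\hat y[\cdot]$. A window covers a full period except for one term, so (16) gives
$$\hat Y_{t-j}\cdot\hat Y_t=rR_{\hat y\hat y}(j/m)\,\mathbf 1_{m\mid j}-\hat y[t-j]\hat y[t],\tag{17}$$
and likewise for $\hat X$. Let $H\in\mathbb R^N$ have entry $r$ at position $m$, entry $-r$ at position $3m$, and zeros elsewhere. Define
$$u^*_t=H+\sum_{j=1}^L\Big(\frac jL-\frac12\Big)\hat p[t-j]\hat Y_{t-j},\qquad v^*_t=H-\sum_{j=1}^L\Big(\frac jL-\frac12\Big)\hat q[t-j]\hat X_{t-j}.$$
By (16), the periodic vectors $\hat p[t]\hat Y_t$ and $\hat q[t]\hat X_t$ sum to zero over a period. It follows that
$$u^*_{t+1}=u^*_t-\hat p[t]\hat Y_t,\qquad v^*_{t+1}=v^*_t+\hat q[t]\hat X_t.$$
The entries of $u^*_t$ and $v^*_t$ are $O(r)$ at positions $m,2m,3m$. Elsewhere they are $O(\Delta)$, by (b) and partial summation.

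At a gap, (17) gives $u^*_t\cdot\hat Y_t=v^*_t\cdot\hat X_t=0$. At any other round, with $\gamma=\gamma_t$, it gives
$$\begin{aligned}u^*_t\cdot\hat Y_t&=r\Big[\hat y(\gamma-1)-\hat y(\gamma-3)+2\hat p(\gamma)+\tfrac12\hat p(\gamma-1)+\tfrac12\hat p(\gamma-3)\Big]+O(\Delta),\\ v^*_t\cdot\hat X_t&=r\Big[\hat x(\gamma-1)-\hat x(\gamma-3)-2\hat q(\gamma)+\tfrac12\hat q(\gamma-1)+\tfrac12\hat q(\gamma-3)\Big]+O(\Delta).\end{aligned}\tag{18}$$
Here the last term of (17) has been bounded by applying (a) to $\hat p^2-\frac12$ and $\hat q^2-\frac12$. For $\gamma=0,1,2,3$ the two brackets equal
$$(\tfrac32,\tfrac32,\tfrac52,\tfrac52)\qquad\text{and}\qquad(-\tfrac52,\tfrac52,\tfrac32,-\tfrac32).$$
They have the signs of $\hat x$ and $\hat y$, respectively.

**The true orbit.** Take $u_0,v_0$ within distance 1 of $u^*_0,v^*_0$, so that $U=O(N\ln N)$. Take the initial inputs $\hat X_0,\hat Y_0$, with their zeros replaced by $+1$. We claim that $x_t=\hat x[t]$ and $y_t=\hat y[t]$ outside the gaps, up to time $N^2/\ln^3N$. The moves at the gaps are left to the dynamics.

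Let $K_t-1$ be the largest modulus of the eight alternating sums
$$\sum_l(-1)^lp_{im+lL},\qquad\sum_l(-1)^lq_{im+lL}\qquad(i=0,1,2,3),$$
taken over the gaps in $[0,t)$. We argue by induction, assuming that the claim holds before round $t$ and that $K_s\Delta\le r$ for all $s\le t$.

Write $Y_s=\hat Y_s+Y'_s$. The vector $Y'_s$ has at most four nonzero entries, at positions congruent to $s$ modulo $m$. Then
$$u_t-u^*_t=(u_0-u_0^*)-V_t-Z_t-W_t,$$
where, with all sums over $0\le s<t$,
$$V_t=\sum_{m\mid s}p_sY'_s,\qquad Z_t=\sum_{m\mid s}p_s\hat Y_s,\qquad W_t=\sum_{m\nmid s}\hat p[s]Y'_s.$$
These three vectors are controlled as follows.

- $V_t$ has at most three nonzero entries, each $O(1+t/r)$.
- $Z_t$ is a combination of $\hat Y_0,\hat Y_m,\hat Y_{2m},\hat Y_{3m}$, whose coefficients are the alternating sums of $p$. Its entries are $O(K_t)$. By (17), it is orthogonal to $\hat Y_t$ when $t$ is not a gap.
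- $W_t=\sum_{m\mid s}y_sP^{(s)}$, where the $j$th entry of $P^{(s)}$ is $\hat p[s+j]$ if $0\le s+j<t$, and zero otherwise. All but $O(1)$ of the nonzero $P^{(s)}$ are untruncated, and those change sign under $s\to s+L$. As $y=p-q$, the vector $W_t$ is a combination of $O(1)$ of the $P^{(s)}$, with coefficients $O(K_t)$. By (c), $W_t\cdot Y_t=O(K_t\Delta)$.

Collecting these estimates, we get
$$u_t\cdot Y_t=\begin{cases}u^*_t\cdot\hat Y_t+O(K_t\Delta+t/r),&m\nmid t,\\-Z_t\cdot\hat Y_t+O(r),&m\mid t.\end{cases}\tag{19}$$

At a gap, the inequality $p_t\,u_t\cdot Y_t\ge0$ shows that $p_tZ_t\cdot\hat Y_t\le O(r)$. Hence $|Z_t|^2$ grows by at most $O(r)$ per gap, and $|Z_{t+1}|^2=O(r+t)$. By (17), the Gram matrix of $\hat Y_0,\dots,\hat Y_{3m}$ has eigenvalues $(4\pm2\sqrt2)r>r$. The alternating sums of $p$ are therefore $O(1+\sqrt{t/r})$.

The same argument applies to player II, using $q_t\,v_t\cdot X_t\le0$ and the Gram matrix of $\hat X_0,\dots,\hat X_{3m}$, which has the same eigenvalues. For $t\le N^2/\ln^3N$ we conclude that $K_t\Delta$, $K_{t+1}\Delta$ and $t/r$ are all $O(r/\sqrt{\ln r})$. For large $r$, the errors in (18) and in the first line of (19) are then smaller than the margin $3r/2$, and $K_{t+1}\Delta\le r$. This closes the induction.

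By (16), every $L$ rounds now contribute $2r+O(1)$ to the sum defining $C_{xx}(m)$, and $-2r+O(1)$ to that defining $C_{yy}(m)$. The theorem follows. ∎

## VI. Discussion

We have proved that competition drives the two perceptrons to quasi-random play from every initial condition. In the long run their bias and their spectral lines are $O(N^{-1/4})$, and the mean autoinformation over any $N$ consecutive lags is $O(N^{-1}\ln N)$. The mechanism is that learning fixes the phase relation between the two signals, after which the positivity of the spectrum limits their correlations.

The proof also covers players with different memories, a case raised in [1]. The relations (6) then hold up to the shorter memory, which takes the place of $N$ in Theorem 1. The only other change is that the longer memory enters (5), and hence the term $\sqrt{NT}$ in (4).

The exceptional lags originate in the fact that each player sees only the opponent's moves. If both perceptrons receive both histories as inputs, the argument of Sect. III makes $p_t$ and $q_t$ orthogonal on average to both $X_t$ and $Y_t$. All long-run correlations at lags $1,\dots,N$ then vanish exactly.

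Several questions remain open for the original model. We have not proved that the long-run correlation at a prescribed lag, such as $\tau=2$, tends to zero with $N$. Theorem 3 rules out a statement of this kind that is uniform in lags and initial conditions for $N^{3/2}\ll T\le N^2/\ln^3N$, but it does not decide the limit $T\to\infty$. The logarithm in Theorem 1 is optimal for sequences obeying the balance relations, although true orbits might do better. Finally, our bounds do not show that the mean payoff $\bar C_{xy}(0)$ vanishes for large $N$.
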